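\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\Uq}{\mathsf U_{\PP}^{(q)}}
\newcommand{\Fq}{\mathsf F_{\PP}^{(q)}}
\newcommand{\Wq}{\mathsf W_{\PP}^{(q)}}
\newcommand{\HH}{\mathsf H_{\PP}}
\newcommand{\Pbar}{\overline{\mathcal P}}
\newcommand{\Ptwo}{\mathcal P_2}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Two-sided concentration inequalities for strong laws\\and laws of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

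\begin{abstract}
For every centered random walk and every $q\in[1,2)$, we bound the probability of crossing $\pm\eps k^{1/q}$ after time $m$ from above and below by one explicit functional of the step distribution, with absolute constants. We also strengthen the $L^q$ inequality of Ruf and Waudby-Smith [2025] for all values of its parameters, reducing a coefficient of order $1/(2-q)$ to one of order $\log(1/(2-q))$. The best possible coefficient is shown to be asymptotic to $2\log(1/(2-q))$ as $q\nearrow2$. For $q=2$, we prove a non-asymptotic Kolmogorov--Erd\H{o}s--Feller--Petrovsky test and find the worst-case crossing probability under a variance bound, including its leading constant. In particular, the distribution-uniform upper bound in the law of the iterated logarithm holds without uniform integrability.
\end{abstract}

\section{Introduction}

Let $(X_n)_{n\in\NN}$ be independent and identically distributed (i.i.d.) with mean zero under $\PP$, let $S_n:=\sum_{i=1}^nX_i$, and fix $q\in[1,2)$. According to the strong laws of large numbers (SLLNs) of Kolmogorov \cite{Kol} and Marcinkiewicz and Zygmund \cite{MZ}, if $\EE_\PP|X_1|^q<\infty$, then for each $\eps>0$,
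\begin{equation}\label{eq:slln}
 P_m^{(\eps)}:=\PP\left[\sup_{k\ge m}\frac{|S_k|}{k^{1/q}}\ge\eps\right]\longrightarrow0\qquad\text{as }m\nearrow\infty.
\end{equation}
Ruf and Waudby-Smith \cite[Theorem~2.3]{RW} turned this limit into an inequality. With $\Uq(x):=\EE_\PP[|X_1|^q\1\{|X_1|^q\ge x\}]$, they proved that
\begin{equation}\label{eq:RW}
 P_m^{(\eps)}\le\frac{4\exp(-m^{1/q-1/2})}{2-q}+\frac{451q}{(\eps^2\wedge1)(2-q)}\,\Uq\left(\eps^q\frac{m^{1/2-q/4}}{38}\right).
\end{equation}
This implies \eqref{eq:slln} and its distribution-uniform versions \cite{Chung,WLR}, but it can be far larger than $P_m^{(\eps)}$. Section~\ref{sec:slln} gives an upper bound that is matched by a lower bound for every distribution. It also improves \eqref{eq:RW} term by term and identifies the optimal dependence of the second coefficient on $q$. Section~\ref{sec:lil} treats the law of the iterated logarithm (LIL), where we show, for example, that for every $c>1$,
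\begin{equation}\label{eq:intro-lil}
 \sup_{\PP:\ \EE_\PP[X_1^2]\le1}\PP\left[\exists k\ge m:|S_k|\ge c\sqrt{2k\log\log k}\right]\sim\frac1{2c^2\log\log m}\qquad\text{as }m\nearrow\infty.
\end{equation}
Section~\ref{sec:app} contains Baum--Katz-type and pathwise consequences.

Rates in the SLLN have a long history. See Baum and Katz \cite{BK} and Neri \cite{Neri} for summability results and polynomial bounds, and Strassen \cite{Str}, Siegmund \cite{Sie}, and Fill \cite{Fill} for exact asymptotics under a fixed light-tailed distribution. Nguyen and Pham \cite{NP} prove the maximal inequality $P_1^{(\eps)}\le C_q\eps^{-q}\EE_\PP|X_1|^q$; they need only pairwise independence, whereas we use full independence. For a single sum, two-sided tail estimates through truncated moment generating functions are due to Hahn and Klass \cite{HK}, Hitczenko and Montgomery-Smith \cite{HM}, and Klass and Nowicki \cite{KN}. Theorem~\ref{thm:two-sided} carries their idea over to \eqref{eq:slln}, using the dyadic blocks behind the criteria of Prokhorov and Nagaev for the SLLN; see \cite{Nag}. For a fixed distribution with finite variance, the integral test refining the LIL is due to Feller \cite{Fel}, with a corrected proof by Bai \cite{Bai}. We are not aware of an earlier version that is uniform over all distributions obeying a variance bound.

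\subsubsection*{Notation and conventions}
We take $(X_n)_{n\in\NN}$ to be the coordinate process on $\mathbb R^\NN$. As in \cite{RW}, $\Pbar$ is the set of measures making it i.i.d., integrable, and centered, and we put $\Ptwo:=\{\PP\in\Pbar:\EE_\PP[X_1^2]\le1\}$. The letter $G$ denotes a standard Gaussian variable and $\phi$ its density. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ is eventually bounded away from $0$ and $\infty$. We set $\exp(-c/0):=0$ for $c>0$. In proofs, we abbreviate $X:=X_1$ and $\EE:=\EE_\PP$.

\section{Two-sided concentration for strong laws of large numbers}\label{sec:slln}

A boundary can be crossed through one large summand or through many smaller ones. Our first result assigns a term to each mechanism and shows that their sum determines $P_m^{(\eps)}$.

\begin{theorem}[Two-sided $L^q$ concentration]\label{thm:two-sided}
Let $\PP\in\Pbar$ and $q\in[1,2)$. Define
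\begin{align*}
 \HH(n,y)&:=\inf_{\lambda>0}e^{-3\lambda}\left(\EE_\PP\left[\cosh\left(\frac{\lambda X_1}{y}\1\{|X_1|<y\}\right)\right]\right)^n,\\
 \Fq(m,\eps)&:=\frac{\Uq(\eps^qm)}{\eps^q}+\sum_{j=0}^\infty\HH\left(2^jm,\ \eps(2^jm)^{1/q}\right).
\end{align*}
Then for all $m\in\NN$ and $\eps>0$,
\[
 1-\exp\left(-\tfrac16\Fq(m,4\eps)\right)\le\PP\left[\sup_{k\ge m}\frac{|S_k|}{k^{1/q}}\ge\eps\right]\le2\,\Fq(m,\eps/13).
\]
\end{theorem}

The upper bound is at most $-12\log(1-P_m^{(\eps/52)})$. Hence, for each individual distribution, it is optimal up to absolute factors in $\eps$ and in the probability. The lower bound also quantifies the fact, proved in \cite{WLR}, that uniform integrability of $|X_1|^q$ is necessary for a distribution-uniform SLLN. Since the argument is brief, we give it now. Its last part is the iteration of Hoffmann-J{\o}rgensen \cite{HJ}.

\begin{proof}[Proof of Theorem~\ref{thm:two-sided}]
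Put $n_j:=2^jm$, $y_j:=\eps n_j^{1/q}$, $\xi_{i,j}:=X_i\1\{|X_i|<y_j\}/y_j$, and $w:=\eps^{-q}\Uq(\eps^qm)$. The sum $\sum_jn_j\1\{n_j\le v\}$ vanishes for $v<m$ and lies in $[v/2,2v]$ for $v\ge m$. Taking $v=|X/\eps|^q$ gives
\begin{equation}\label{eq:jumps}
 w/2\le\sum_{j\ge0}n_j\PP[|X|\ge y_j]\le2w.
\end{equation}

We first show that $P_m^{(13\eps)}\le2\Fq(m,\eps)$, for which we may assume $w<1/2$. As $X$ is centered,
\[
 n_j|\EE\xi_{1,j}|\le n_j\EE\left[|X/y_j|^q\1\{|X|\ge y_j\}\right]\le w.
\]
By Jensen's inequality and convexity,
\[
 \EE e^{\pm\lambda(\xi_{1,j}-\EE\xi_{1,j})/2}\le\EE e^{\pm\lambda(\xi_{1,j}-\xi_{2,j})/2}\le\EE\cosh(\lambda\xi_{1,j}).
\]
Doob's inequality then gives $\PP[\max_{k\le n_j}|\sum_{i\le k}(\xi_{i,j}-\EE\xi_{i,j})|\ge6]\le2\HH(n_j,y_j)$. Together with \eqref{eq:jumps}, this shows that outside an event of probability at most $2\Fq(m,\eps)$, we have $\max_{k\le n_j}|S_k|\le(6+w)y_j$ for all $j$. For $k\ge m$, the least $j$ with $n_j\ge k$ satisfies $y_j\le2\eps k^{1/q}$. Since $12+2w<13$, the upper bound follows.

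For the lower bound, it suffices to show that $\Fq(m,\eps)\le6D$, where $D:=-\log(1-P_m^{(\eps/4)})$. On an event of probability $e^{-D}$, we have $|S_k|<y_j/2$ for all $j$ and $n_j\le k\le2n_j$. On that event, $|X_k|<y_j$ and $|S_k-S_{n_j}|<y_j$ whenever $n_j<k\le2n_j$. Let $M_j:=\max_{k\le n_j}|\sum_{i\le k}\xi_{i,j}|$ and $p_j:=\PP[M_j\ge1]$. The blocks $(n_j,2n_j]$ are disjoint, so
\[
 e^{-D}\le\prod_j\left(1-\PP[|X|\ge y_j]\right)^{n_j}\qquad\text{and}\qquad e^{-D}\le\prod_j(1-p_j).
\]
Thus $w\le2D$ by \eqref{eq:jumps}, and $\sum_jp_j\le D$. It remains to prove that $\HH(n_j,y_j)\le4p_j$. As $\HH\le1$, we may assume $p_j<1/2$.

Let $r\in\NN$. When $|\sum_{i\le k}\xi_{i,j}|$ first reaches $2r-1$, it is less than $2r$, so reaching $2r+1$ requires a further displacement of at least $1$. The strong Markov property and induction give $\PP[M_j\ge2r+1]\le p_j^{r+1}$ for all $r\ge0$. Consequently,
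\[
 \left(\EE\cosh(\lambda\xi_{1,j})\right)^{n_j}\le\max_\pm\left(\EE e^{\pm\lambda\xi_{1,j}}\right)^{n_j}\le\EE e^{\lambda M_j}\le e^\lambda\sum_{r\ge0}(p_je^{2\lambda})^r.
\]
Choosing $e^{2\lambda}=1/(2p_j)$, or letting $\lambda\nearrow\infty$ if $p_j=0$, yields $\HH(n_j,y_j)\le4p_j$.
\end{proof}

To see the size of the gain, fix $\eps$ and suppose that $\PP[|X_1|\ge t]\asymp t^{-\alpha}$ for some $\alpha>q$. For $y=\eps n^{1/q}$, choose $e^{3\lambda}=y^\alpha/n$ and $p\in(q,\alpha\wedge2)$. Since $\cosh z\le1+z^2+e^\lambda\1\{|z|>1\}$ for $|z|\le\lambda$,
\[
 \HH(n,y)\le ny^{-\alpha}\exp\left(n\lambda^2y^{-p}\EE_\PP|X_1|^p+O(\lambda^\alpha e^{-2\lambda})\right)=O(n^{1-\alpha/q}).
\]
Theorem~\ref{thm:two-sided} therefore returns the true order $P_m^{(\eps)}\asymp m^{1-\alpha/q}$, whereas \eqref{eq:RW} gives only a fraction $(2-q)/4$ of this exponent.

Next, we give a bound in closed form that can be compared directly with \eqref{eq:RW}.

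\begin{theorem}[$L^q$ concentration with a logarithmic coefficient]\label{thm:lq}
Let $\PP\in\Pbar$, $q\in[1,2)$, $m\in\NN$, $\eps>0$, and $x\ge0$. Define
\[
 \Wq(m,\eps,x):=\EE_\PP\left[\left(\frac{|X_1|^q}{\eps^q}\wedge\frac{X_1^2}{\eps^2m^{2/q-1}}\right)\1\{|X_1|^q\ge x\}\right]\le\frac{\Uq(x)}{\eps^q}.
\]
Then
\begin{equation}\label{eq:lq}
 P_m^{(\eps)}\le\frac4{2-q}\exp\left(-\frac{\eps^2m^{2/q-1}}{36x^{2/q}}\right)+240\log\left(\frac e{2-q}\right)\Wq(m,\eps,x).
\end{equation}
\end{theorem}

We prove Theorem~\ref{thm:lq} in Section~\ref{sec:proof-lq}. For $x=\eps^qm^{1/2-q/4}/38$, each term of \eqref{eq:lq} is at most the corresponding term of \eqref{eq:RW}, because $38^{2/q}>36$, $\eps^q\ge\eps^2\wedge1$, and $\log(e/(2-q))\le1/(2-q)$. The logarithm cannot be removed, whatever first term and truncation level are used.

\begin{proposition}[The optimal coefficient]\label{prop:optimal}
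Let $K_q$ be the infimum of those $K$ for which there are sequences $r_m\to0$ and $x_m\to\infty$ such that
\[
 P_m^{(1)}\le r_m+K\,\Uq(x_m)\qquad\text{for all }m\in\NN\text{ and }\PP\in\Pbar.
\]
Let $C_q$ be the least constant such that $P_1^{(1)}\le C_q\EE_\PP|X_1|^q$ for all $\PP\in\Pbar$. Then
\[
 K_q\sim C_q\sim2\log\frac1{2-q}\qquad\text{as }q\nearrow2.
\]
\end{proposition}

Here $C_q$ is the best constant in the i.i.d.\ case of the inequality of Nguyen and Pham \cite{NP}. The proof is also in Section~\ref{sec:proof-lq}.

\section{Iterated logarithm inequalities under a variance bound}\label{sec:lil}

We turn to $q=2$ and normalize the variance bound to one. For a nondecreasing function $\psi:[1,\infty)\to[1,\infty)$, define
\[
 Q_\PP(m,\psi):=\PP\left[\exists k\ge m:|S_k|\ge\sqrt k\,\psi(k)\right],\qquad I_m(\psi):=\int_m^\infty g(\psi(t))\frac{\dd t}t,
\]
where $g(v):=v\phi(v)$ is decreasing on $[1,\infty)$. By the Kolmogorov--Erd\H{o}s--Feller--Petrovsky test, Brownian motion eventually stays between $\pm\sqrt t\,\psi(t)$ if and only if $I_1(\psi)<\infty$. The inequalities of Darling and Robbins \cite{DR} and Howard et al.\ \cite{How} quantify such statements under exponential moment or self-normalization conditions. The inequality in \cite[Theorem~3.1]{RW} needs only a finite variance, but its boundary exceeds $\sqrt{2k\log\log k}$ by a constant factor, and its right-hand side does not vanish uniformly over $\Ptwo$. The following result removes both restrictions.

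\begin{theorem}[A non-asymptotic integral test]\label{thm:lil}
Let $\PP\in\Ptwo$, $m\in\NN$, and let $\psi$ be as above. Put $u:=\psi(m)$ and
\[
 \Delta:=\EE_\PP\left[X_1^2\left(1\wedge\frac{|X_1|}{u\sqrt m}\right)\right]\le1.
\]
Then
\begin{equation}\label{eq:lil}
 Q_\PP(m,\psi)\le\left(1+10^5u^{-2/3}\right)\frac\Delta{u^2}+\left(1+800u^{-2/3}\right)\left(g(u)+I_m(\psi)\right).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof-lil}. For comparison, fix $\eps>0$ and $\lambda\in(0,1/2)$. The boundary in \cite[Theorem~3.1]{RW} satisfies $\psi(t)^2=c_\eps^2\log\log t+O(1)$ with $c_\eps^2\ge2(1+\eps)^2$, and the bound there has order $(\log m)^{-\eps}+\overline U$, where
\[
 \overline U:=\EE_\PP\left[|X_1^2-\EE_\PP X_1^2|\,\1\{|X_1^2-\EE_\PP X_1^2|\ge m^\lambda\}\right].
\]
Splitting at $X_1^2=m^\lambda+1$ gives $\Delta\le\sqrt{(m^\lambda+1)/m}+2\overline U$. For the same boundary, the right-hand side of \eqref{eq:lil} is thus $O((\log m)^{-2\eps}+\overline U/\log\log m)$, and the ratio of the two bounds tends to zero uniformly over $\Ptwo$. We claim no numerical improvement for small $m$, since the constants $10^5$ and $800$ are crude. The two leading constants in \eqref{eq:lil}, however, are exact.

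\begin{theorem}[The worst-case crossing probability]\label{thm:minimax}
There is an absolute constant $C$ such that for all $m\in\NN$ and all $\psi$ as above, with $u:=\psi(m)$,
\[
 \left(1-Cu^{-2}\right)\left(\frac1{u^2}+1-e^{-I_m(\psi)}\right)\le\sup_{\PP\in\Ptwo}Q_\PP(m,\psi)\le\left(1+Cu^{-2/3}\right)\left(\frac1{u^2}+I_m(\psi)\right).
\]
\end{theorem}

This is also proved in Section~\ref{sec:proof-lil}. To first order, the worst case is Chebyshev's bound at the single time $m$ plus the Brownian integral.

\begin{corollary}[A distribution-uniform integral test]\label{cor:test}
We have $\sup_{\PP\in\Ptwo}Q_\PP(m,\psi)\to0$ as $m\nearrow\infty$ if and only if $I_1(\psi)<\infty$. In that case,
\[
 \sup_{\PP\in\Ptwo}Q_\PP(m,\psi)\sim\frac1{\psi(m)^2}+\frac1{\sqrt{2\pi}}\int_m^\infty\frac{\psi(t)}te^{-\psi(t)^2/2}\dd t.
\]
\end{corollary}

\begin{proof}
If $I_1(\psi)<\infty$, then $\psi(m)\to\infty$ and $I_m(\psi)\to0$, so the two bounds in Theorem~\ref{thm:minimax} are asymptotically equal. If $I_1(\psi)=\infty$ and $\psi$ is unbounded, the lower bound tends to one. If $\psi$ is bounded, Gaussian steps give $Q_\PP(m,\psi)\ge\PP[|G|\ge\sup\psi]>0$.
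\end{proof}

For $\psi(t)=c\sqrt{2\log\log t}$ with $c>1$ and $t$ large, the integral is $O((\log m)^{1-c^2}\sqrt{\log\log m})$, which proves \eqref{eq:intro-lil}. In particular, uniform integrability can be replaced by the variance bound in the first assertion of \cite[Corollary~3.3]{RW}. For $\psi(t)^2=2\log\log t+a\log\log\log t$ with $a>3$, the integral has order $(\log\log m)^{(3-a)/2}$. It dominates when $a<5$, while the Chebyshev term dominates when $a>5$.

\section{Applications to Baum--Katz-type and pathwise laws}\label{sec:app}

In \cite[Proposition~4.1]{RW}, the Baum--Katz series $\sum_mP_m^{(\eps)}/m$ is bounded using an $L^q\log L$ moment with a coefficient of order $(2-q)^{-2}$. Theorem~\ref{thm:lq} improves this dependence on $q$.

\begin{proposition}[A Baum--Katz-type bound]
For $\PP\in\Pbar$, $q\in[1,2)$, and $\eps>0$,
\[
 \sum_{m=1}^\infty\frac{P_m^{(\eps)}}m\le240\log\left(\frac e{2-q}\right)\EE_\PP\left[\frac{|X_1|^q}{\eps^q}\left(\log\left(1\vee\frac{|X_1|^q}{\eps^q}\right)+\frac2{2-q}\right)\right].
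\]
\end{proposition}

\begin{proof}
With $v:=|X/\eps|^q$ and $\beta:=2/q-1$, we have $\Wq(m,\eps,0)=\EE[v(1\wedge(v/m)^\beta)]$. Comparison with an integral gives $\sum_mm^{-1}(1\wedge(v/m)^\beta)\le1+\log(1\vee v)+1/\beta$. Now apply \eqref{eq:lq} with $x=0$.
\end{proof}

A nonnegative adapted process $(E_n)$ is a $\Ptwo$-$e$-process if $\EE_\PP[E_\tau]\le1$ for every stopping time $\tau$ and every $\PP\in\Ptwo$. The construction in \cite[Section~5]{RW} now gives one such process that witnesses the integral test for all of $\Ptwo$. See \cite{SMT,Bal} for game-theoretic versions of the test under other assumptions.

\begin{corollary}[A pathwise integral test]
If $I_1(\psi)<\infty$, there is a $\Ptwo$-$e$-process that tends to infinity on every path with $|S_k|\ge\sqrt k\,\psi(k)$ infinitely often.
\end{corollary}

\begin{proof}
Choose $m_1<m_2<\cdots$ such that the right-hand side of \eqref{eq:lil}, with $m=m_j$ and $\Delta$ replaced by $1$, is at most $2^{-j}$. The process $E_n:=\sum_{j\ge1}\1\{\exists k\in[m_j,n]:|S_k|\ge\sqrt k\,\psi(k)\}$ satisfies $\EE[\sup_nE_n]\le1$. On the paths in question, each summand eventually equals one.
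\end{proof}

\section{Proofs of Theorem~\ref{thm:lq} and Proposition~\ref{prop:optimal}}\label{sec:proof-lq}

We use the following inequality of Fuk--Nagaev type \cite{FN}. The comparison of cubic moments behind it is due to Pinelis \cite{Pin}; we include a direct proof.

\begin{lemma}\label{lem:cubic}
Let $Z_1,\dots,Z_n$ be independent, bounded, and centered, with $\sigma^2:=\sum_i\EE Z_i^2$. For $t,h>0$,
\[
 \PP\left[\max_{k\le n}\Big|\sum_{i\le k}Z_i\Big|\ge t+h\right]\le\frac1{h^3}\left(\sum_{i\le n}\EE|Z_i|^3+1.6\,\sigma^3e^{-t^2/(2\sigma^2)}\right).
\]
\end{lemma}

\begin{proof}
The function $f(s):=(|s|-t)_+^3$ is convex, and $f''$ is convex and $6$-Lipschitz. Write $\sigma_i^2:=\EE Z_i^2$. Taylor's formula gives $\EE f(s+Z_i)\le f(s)+f''(s)\sigma_i^2/2+\EE|Z_i|^3$. Convexity of $f''$ gives $f(s+z)+f(s-z)\ge2f(s)+f''(s)z^2$, so that $f(s)+f''(s)\sigma_i^2/2\le\EE f(s+\sigma_iG)$. Replacing the $Z_i$ by independent Gaussians one at a time yields
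\[
 \EE f\Big(\sum_iZ_i\Big)\le\EE f(\sigma G)+\sum_i\EE|Z_i|^3.
\]
Since $\phi(a+b)\le e^{-a^2/2}\phi(b)$ for $a,b\ge0$, we have $\EE f(\sigma G)\le\sigma^3e^{-t^2/(2\sigma^2)}\EE|G|^3$, and $\EE|G|^3<1.6$. Conclude by Doob's inequality for the submartingale $f(\sum_{i\le k}Z_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lq}]
By scaling, take $\eps=1$. Put $\beta:=2/q-1$, $v_i:=|X_i|^q$, and $v:=v_1$, so that
\[
 W:=\Wq(m,1,x)=\EE\left[X^2(v\vee m)^{-\beta}\1\{v\ge x\}\right].
\]
We may assume that $W<\infty$. Write $X_i=Y_i+Z_i+R_i$, where the three terms are obtained by centering, respectively,
\[
 X_i\1\{v_i<x\},\qquad X_i\1\{x\le v_i\le i\vee m\},\qquad X_i\1\{v_i\ge x,\ v_i>i\vee m\}.
\]
Fix $\theta,t,h>0$ and $\rho>1$, to be chosen in Step IV.

\subsubsection*{Step I: The small summands.}
If $x=0$, then $Y_i=0$. Otherwise, $Y_i$ takes values in an interval of length $2x^{1/q}$. Put $z:=\theta^2m^\beta/(4x^{2/q})$. By Hoeffding's maximal inequality,
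\[
 \PP\left[\max_{k\le2^{j+1}m}\Big|\sum_{i\le k}Y_i\Big|\ge\theta(2^jm)^{1/q}\right]\le2\exp(-z2^{j\beta});\qquad j\ge0.
\]
If $z\ge1$, then
\[
 \sum_{j\ge1}\exp(-z2^{j\beta})\le\frac1{\beta\log2}\int_z^\infty\frac{e^{-s}}s\dd s\le\frac{e^{-z}}{\beta\log2}\int_0^\infty\frac{e^{-s}}{1+s}\dd s\le\frac{e^{-z}}\beta,
\]
since the last integral equals $0.596\ldots<\log2$. As $1+1/\beta=2/(2-q)$, we obtain
\begin{equation}\label{eq:Y}
 \PP\left[\exists k\ge m:\Big|\sum_{i\le k}Y_i\Big|\ge\theta k^{1/q}\right]\le\frac{4e^{-z}}{2-q}.
\end{equation}
For $z<1$, this holds because the right-hand side exceeds one.

\subsubsection*{Step II: The intermediate summands.}
Put $n_j:=\rho^jm$ and $D_\rho:=\max_{1\le s\le3}\rho^s/(1-\rho^{-s})$. For $r\in\{2,3\}$, let
\[
 B_{r,j}:=n_j^{-r/q}\sum_{i<n_{j+1}}\EE\left[|X|^r\1\{x\le v\le i\vee m\}\right].
\]
Each expectation in $B_{2,j}$ is at most $n_{j+1}^\beta W$, so $B_{2,j}\le\rho^{2/q}W\le\rho^2W$.

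Next, write $s:=r/q\in(1,3]$. For each $i$, the first $j\ge0$ with $n_{j+1}>i$ has $n_j\ge(i\vee m)/\rho$. Hence $\sum_{j:\,n_{j+1}>i}n_j^{-s}\le D_\rho(i\vee m)^{-s}$. Comparison with an integral, separately for $v\le m$ and $v>m$, gives
\[
 \sum_{i:\,i\vee m\ge v}(i\vee m)^{-s}\le\frac s{s-1}(v\vee m)^{1-s}.
\]
Since $|X|^r(v\vee m)^{1-r/q}\le X^2(v\vee m)^{-\beta}$, it follows that $\sum_jB_{r,j}\le rD_\rho W/(r-q)$.

The map $\xi\mapsto\xi-\EE\xi$ has norm at most $1$ on $L^2$ and at most $2$ on $L^\infty$. By the Riesz--Thorin theorem, $\EE|\xi-\EE\xi|^3\le2\EE|\xi|^3$. Applying Lemma~\ref{lem:cubic} to $(Z_i/n_j^{1/q})_{i<n_{j+1}}$ for each $j$, we find
\begin{align}
 \PP\left[\exists k\ge m:\Big|\sum_{i\le k}Z_i\Big|\ge(t+h)k^{1/q}\right]
 &\le\frac1{h^3}\sum_{j\ge0}\left(2B_{3,j}+1.6B_{2,j}^{3/2}e^{-t^2/(2B_{2,j})}\right)\notag\\
 &\le\frac{D_\rho W}{h^3}\left(6+\frac{3.2\rho\sqrt W}{2-q}e^{-t^2/(2\rho^2W)}\right).\label{eq:Z}
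\end{align}

\subsubsection*{Step III: The large summands.}
Note that $\EE[v\1\{v\ge x,\ v>m\}]\le W$. At most $v$ positive integers are smaller than $v$, so a union bound gives $\PP[\exists i:v_i\ge x,\ v_i>i\vee m]\le W$. Outside this event, only the centering terms contribute to the $R_i$. As $|X|\le i^{1/q-1}v$ when $v>i$, we then have, for every $k$,
\begin{equation}\label{eq:R}
 \Big|\sum_{i\le k}R_i\Big|\le W\sum_{i\le k}i^{1/q-1}\le2Wk^{1/q}.
\end{equation}

\subsubsection*{Step IV: Choosing the parameters.}
If $\theta+t+h+2W<1$, then \eqref{eq:Y}--\eqref{eq:R} give
\begin{equation}\label{eq:general}
 P_m^{(1)}\le\frac{4e^{-z}}{2-q}+W\left[1+\frac{D_\rho}{h^3}\left(6+\frac{3.2\rho\sqrt W}{2-q}e^{-t^2/(2\rho^2W)}\right)\right].
\end{equation}
Take $(\theta,t,h,\rho)=(1/3,\,3/20,\,1/2,\,3/2)$, so that $D_\rho<4.8$ and $t^2/(2\rho^2)=1/200$. We may assume that $240\log(e/(2-q))W<1$, since otherwise \eqref{eq:lq} is trivial. Then $W<1/240$, so \eqref{eq:general} applies, and $e^{-1/(200W)}\le(2-q)/e$. The square bracket is at most $1+230.4+184.32/(e\sqrt{240})<240$, which proves \eqref{eq:lq}.
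\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Fix $\delta\in(0,1/4)$ and write $L:=\log(1/(2-q))$.

For the upper bounds, take $\theta=h=\delta$, $t=1-3\delta$, $\rho=1+\delta$, and $K:=2\rho^2L/t^2$. Suppose that $KW<1$ and that $q$ is close enough to $2$, depending only on $\delta$. Then \eqref{eq:general} applies and $e^{-t^2/(2\rho^2W)}\le2-q$. The square bracket is therefore bounded by a function of $\delta$ alone, and hence by $K$. Thus $P_m^{(1)}\le4e^{-z}/(2-q)+KW$, and this is trivially true if $KW\ge1$. The choices $x=m^{1/2-q/4}$ and $x=0$ give $K_q\le K$ and $C_q\le K$, respectively.

For the lower bounds, put $c_\delta:=(1+\delta)^2/\sqrt{1-2\delta}$ and $\sigma:=c_\delta/\sqrt{2(1-\delta)L}$. Given $m$, let $X$ equal $\sigma m^{1/q}G$ with probability $1/m$ and zero otherwise, so that $\EE|X|^q\le\sigma^q$. Fix an integer $R\ge2/\delta^2$, and set
\[
 k_j:=mR^j,\qquad J:=\left\lfloor\frac{\log(1+\delta)}{(1/q-1/2)\log R}\right\rfloor.
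\]
If $|S_k|<k^{1/q}$ for all $k\ge m$, then for $1\le j\le J$,
\begin{equation}\label{eq:incr}
 |S_{k_j}-S_{k_{j-1}}|<(1+\delta)m^{1/q}R^{j/q}\le(1+\delta)^2m^{1/q}R^{j/2}.
\end{equation}
The number $N_j$ of nonzero summands in this increment has mean at least $(1-\delta)R^j$ and variance at most $R^j$. By Chebyshev's inequality, $N_j\ge(1-2\delta)R^j$ with probability at least $1/2$. Given $N_j$, the increment is centered Gaussian with variance $\sigma^2m^{2/q}N_j$. The increments in \eqref{eq:incr} are independent, so
\[
 P_m^{(1)}\ge\pi_q:=1-\exp\left(-\frac J2\,\PP\left[|G|\ge\sqrt{2(1-\delta)L}\right]\right).
\]
Neither $\pi_q$ nor $\sigma$ depends on $m$. Taking $m=1$ and $m\nearrow\infty$ shows that $C_q$ and $K_q$ are both at least $\pi_q\sigma^{-q}$. As $q\nearrow2$, we have $J\asymp e^L$ and the Gaussian probability is $e^{-(1-\delta+o(1))L}$, so $\pi_q\to1$. Also, $\sigma^{-q}\sim\sigma^{-2}=2(1-\delta)L/c_\delta^2$. Letting $\delta\searrow0$ in the upper and lower bounds finishes the proof.
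\end{proof}

\section{Proofs of Theorems~\ref{thm:lil} and~\ref{thm:minimax}}\label{sec:proof-lil}

The upper bound rests on a dichotomy within each dyadic block. If a truncated third moment is not exponentially small, a superlinear power of it already bounds the crossing probability. Otherwise, the moment generating function obeys a nearly Gaussian bound, and the method of mixtures of Robbins and Siegmund \cite{RS} gives the Brownian constant.

\begin{lemma}\label{lem:block}
Let $n\in\NN$, $v\ge1$, and $y:=v\sqrt n/8$. Let $(\xi_i)$ be i.i.d.\ with $\xi_1\le y$, $\EE\xi_1\le0$, and $\EE\xi_1^2\le1$. Put $T_k:=\sum_{i\le k}\xi_i$ and $A:=2ny^{-3}\EE[(\xi_1)_+^3]$. Then
\[
 \PP\left[\exists k\in[n,2n]:T_k\ge v\sqrt k\right]\le eA^{4/3}+\left(1+800v^{-2/3}\right)\frac{\log2}2\,g(v).
\]
\end{lemma}

\begin{proof}
We may assume that $A<1$. For $\lambda>0$ and $z\le\lambda y$, we have $e^z\le1+z+z^2/2+e^{\lambda y}(z_+/(\lambda y))^3$. Hence
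\[
 M_k(\lambda):=\exp\left(\lambda T_k-\frac{k\lambda^2}2-\frac k{2n}Ae^{\lambda y}\right)
\]
is a nonnegative supermartingale with $M_0(\lambda)=1$. Call $k\in[n,2n]$ a crossing time if $T_k\ge v\sqrt k$.

Suppose first that $A>e^{-3v^2/16}$. Set $\ell:=\log(1/A)$ and $\lambda:=\ell/(3y)$. Then $Ae^{\lambda y}\le1$, and at a crossing time,
\[
 \log M_k(\lambda)\ge\frac{8\ell}3-\frac{64\ell^2}{9v^2}-1\ge\frac{4\ell}3-1.
\]
Ville's inequality bounds the crossing probability by $eA^{4/3}$.

Now suppose that $A\le e^{-3v^2/16}$. Let $w:=v^{1/3}/4\le v/4$ and consider the supermartingale
\[
 \overline M_k:=\int_{(v-w)/\sqrt{2n}}^{(v+w)/\sqrt n}M_k(\lambda)\frac{\dd\lambda}\lambda,\qquad\overline M_0=\frac{\log2}2+\log\frac{v+w}{v-w}.
\]
In this range, $\lambda y\le5v^2/32$, so $Ae^{\lambda y}\le\eta:=e^{-v^2/32}$. At a crossing time, restrict the integral to $\lambda=(v+z)/\sqrt k$ with $|z|\le w$ to get
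\[
 \overline M_k\ge e^{-\eta}e^{v^2/2}\int_{-w}^w\frac{e^{-z^2/2}}{v+z}\dd z\ge\frac{e^{-\eta}\,\PP[|G|\le w]}{g(v)}.
\]
The last step uses $(v+z)^{-1}+(v-z)^{-1}\ge2/v$. By Ville's inequality, the crossing probability is at most $\overline M_0e^\eta g(v)/\PP[|G|\le w]$. With $s:=v^{-2/3}\le1$, we have
\[
 \overline M_0\le\frac{\log2}2+\frac{2s}3\le\frac{\log2}2(1+2s),\qquad e^\eta\le1+2\eta\le1+7s,
\]
where we used $\eta\le(32/v^2)^{1/3}$. Moreover, $1/\PP[|G|\le w]\le(1-e^{-w^2/2})^{-1}\le1+2/w^2=1+32s$. The claim follows from $(1+2s)(1+7s)(1+32s)\le1+800s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
Put $\delta:=u^{-2/3}/2$, $n_j:=2^jm$, $v_j:=\psi(n_j)$, and $y_j:=v_j\sqrt{n_j}/8$. Then
\begin{equation}\label{eq:y}
 y_{j+1}\ge\sqrt2\,y_j,\qquad n_j\le\frac{64y_j^2}{u^2},\qquad\EE\left[X^2\left(1\wedge\frac{|X|}{y_0}\right)\right]\le8\Delta.
\end{equation}

\subsubsection*{Step I: One summand that nearly reaches the boundary.}
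Let $B_1$ be the event that $|X_i|>(1-\delta)u\sqrt{i\vee m}$ for some $i$. A union bound gives
\[
 \PP[B_1]\le\frac{\EE[X^2\1\{|X|>(1-\delta)u\sqrt m\}]}{(1-\delta)^2u^2}\le\frac\Delta{(1-\delta)^3u^2}\le\left(1+7u^{-2/3}\right)\frac\Delta{u^2}.
\]

\subsubsection*{Step II: One large summand helped by the others.}
Let $B_2$ be the event that for some $j\ge0$ and $i\le2n_j$,
\[
 |X_i|>y_j\qquad\text{and}\qquad\max_{k\le2n_j}\Big|\sum_{l\le k,\ l\ne i}X_l\Big|\ge\delta u\sqrt{n_j}.
\]
These two conditions are independent. By Kolmogorov's inequality, the second has probability at most $2/(\delta u)^2=8u^{-2/3}$. By \eqref{eq:y},
\[
 \sum_jn_j\PP[|X|>y_j]\le\frac{64}{u^2}\EE\Big[\sum_{j:\,y_j<|X|}y_j^2\Big]\le\frac{128}{u^2}\EE\left[X^2\1\{|X|>y_0\}\right]\le\frac{1024\Delta}{u^2}.
\]
Hence $\PP[B_2]\le16384\,u^{-2/3}\Delta/u^2$.

\subsubsection*{Step III: The truncated sums.}
The variables $\xi_{i,j}^\pm:=\pm X_i\1\{\pm X_i\le y_j\}$ satisfy the assumptions of Lemma~\ref{lem:block} with $(n,v)=(n_j,v_j)$. Let $A_j^\pm$ be the corresponding values of $A$, and let $B_3$ be the union of the corresponding crossing events over all $j$ and both signs. By \eqref{eq:y},
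\[
 A_j^++A_j^-\le\frac{128}{u^2}\EE\left[X^2\frac{|X|}{y_j}\1\{|X|\le y_j\}\right]\le\frac{128}{u^2}.
\]
Since $\sum_{j:\,y_j\ge|X|}|X|/y_j\le(2+\sqrt2)(1\wedge|X|/y_0)$, we also have $\sum_j(A_j^++A_j^-)\le3500\Delta/u^2$. Therefore,
\[
 e\sum_{j,\pm}(A_j^\pm)^{4/3}\le e\left(\frac{128}{u^2}\right)^{1/3}\frac{3500\Delta}{u^2}\le48000\,u^{-2/3}\frac\Delta{u^2}.
\]
As $g\circ\psi$ is nonincreasing, $(\log2)\sum_jg(v_j)\le g(u)+I_m(\psi)$. Lemma~\ref{lem:block} now yields
\[
 \PP[B_3]\le48000\,u^{-2/3}\frac\Delta{u^2}+\left(1+800u^{-2/3}\right)\left(g(u)+I_m(\psi)\right).
\]

\subsubsection*{Step IV: Covering the crossing event.}
Suppose that $|S_k|\ge\sqrt k\,\psi(k)$ for some $k\in[n_j,2n_j]$. If $|X_i|\le y_j$ for all $i\le k$, then $B_3$ occurs. Otherwise, pick $i\le k$ with $|X_i|>y_j$. Either $B_1$ occurs, or $|X_i|\le(1-\delta)u\sqrt k$. In the latter case, $|S_k-X_i|\ge\delta u\sqrt{n_j}$, and $B_2$ occurs. Adding the three probabilities gives \eqref{eq:lil}.
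\end{proof}

For the lower bound, we need the following form of the classical principal eigenvalue estimate for the Ornstein--Uhlenbeck process.

\begin{lemma}\label{lem:ou}
Let $B$ be a standard Brownian motion, let $t_j:=2^jt_0$ with $t_0>0$, and let $v_j>0$ for $j\ge0$. With $\kappa(v):=(\int_0^v\phi(z)^{-1}\dd z)^{-1}$,
\[
 \PP\left[|B(t)|<v_j\sqrt t\ \text{ for all }j\ge0\text{ and }t\in[t_j,t_{j+1}]\right]\le\exp\Big(-(\log2)\sum_{j\ge0}\kappa(v_j)\Big).
\]
\end{lemma}

\begin{proof}
The process $e^{-s/2}B(e^s)$ is a stationary reversible diffusion with invariant density $\phi$ and Dirichlet form $\frac12\int(f')^2\phi$. If $f$ is smooth and compactly supported in $(-v,v)$, then the Cauchy--Schwarz inequality gives
\[
 4\int f^2\phi\le4\sup f^2\le\left(\int_{-v}^v|f'|\right)^2\le\frac2{\kappa(v)}\int(f')^2\phi.
\]
The lowest Dirichlet eigenvalue on $(-v,v)$ is thus at least $\kappa(v)$. Let $\Pi_v$ be the transition operator over time $\log2$ of the diffusion killed outside $(-v,v)$. By the spectral theorem, its norm on $L^2(\phi)$ is at most $e^{-\kappa(v)\log2}$. By the Markov property, the probability of the constraints with $j\le J$ is $\langle1,\Pi_{v_0}\cdots\Pi_{v_J}1\rangle_{L^2(\phi)}$. Bound this by the product of the norms and let $J\nearrow\infty$.
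\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Here $C$ is an absolute constant that may change from line to line. The upper bound follows from \eqref{eq:lil}, since $\Delta\le1$ and $g(u)\le Cu^{-8/3}$.

For the lower bound, we may assume that $u$ exceeds a large absolute constant. Put $b(t):=\sqrt t\,\psi(t)$ and $a:=b(m)=u\sqrt m$. Let $X$ take each of the values $\pm a$ with probability $1/(2a^2)$ and be zero otherwise, so that $\PP\in\Ptwo$. With probability at least $u^{-2}(1-u^{-2})$, exactly one of $X_1,\dots,X_m$ is nonzero, and then $|S_m|=b(m)$. With probability at least $1-u^{-2}$, they all vanish. The Markov property at time $m$ gives
\begin{equation}\label{eq:split}
 Q_\PP(m,\psi)\ge(1-u^{-2})(u^{-2}+p),\qquad p:=\PP\left[\exists k\ge0:|S_k|\ge b(k+m)\right].
\end{equation}

We estimate $p$ through a Skorokhod embedding. Take a Brownian motion $B$ and, independently, i.i.d.\ Bernoulli variables $\chi_k$ with mean $a^{-2}$. Set $\tau_0:=0$. If $\chi_k=0$, set $\tau_k:=\tau_{k-1}$; otherwise, let $\tau_k$ be the first $t>\tau_{k-1}$ with $|B(t)-B(\tau_{k-1})|=a$. Then $(B(\tau_k))_k$ has the law of $(S_k)_k$. The increments of $(\tau_k)$ are i.i.d.\ with mean $1$ and second moment $5a^2/3$. With $k(t):=\max\{k:\tau_k\le t\}$, we have $|B(t)-B(\tau_{k(t)})|\le a$.

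Let $t_j:=2^j\lceil a^2u^{16}\rceil$ and $\delta_j:=(a^2/t_j)^{1/4}\le2^{-j/4}u^{-4}$. By Kolmogorov's inequality, the event
\[
 \Omega_0:=\Big\{\max_{k\le4t_j}|\tau_k-k|\le\delta_jt_j\ \text{ for all }j\ge0\Big\}
\]
has probability at least $1-7\sum_j\delta_j^2\ge1-Cu^{-4}$. On $\Omega_0$, let $t\in[t_j,t_{j+1}]$. Since $\tau_{4t_j}>2t_j$, we have $k(t)<4t_j$, and hence $k(t)\le(1+\delta_j)t$. Also, $m\le a^2\le\delta_jt$ and $a\le\delta_j\sqrt t$. Therefore,
\[
 b(k(t)+m)+a\le\sqrt{(1+2\delta_j)t}\,\psi(4t_j)+\delta_j\sqrt t\le v_j\sqrt t,\qquad v_j:=(1+2\delta_j)\psi(4t_j).
\]
On $\Omega_0$, the inequality $|B(t)|\ge v_j\sqrt t$ thus forces $|B(\tau_{k(t)})|\ge b(k(t)+m)$. By Lemma~\ref{lem:ou},
\begin{equation}\label{eq:p}
 p\ge1-\exp\Big(-(\log2)\sum_j\kappa(v_j)\Big)-Cu^{-4}.
\end{equation}

The expansion $\int_0^ve^{z^2/2}\dd z=v^{-1}e^{v^2/2}(1+O(v^{-2}))$ gives $\kappa(v_j)\ge(1-Cu^{-2})g(v_j)$. Since $vg'(v)$ is bounded, $g(v_j)\ge g(\psi(4t_j))-C\delta_j$. Monotonicity of $g\circ\psi$ and $t_0\le2mu^{18}$ give
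\[
 (\log2)\sum_jg(\psi(4t_j))\ge\int_{4t_0}^\infty g(\psi(t))\frac{\dd t}t\ge I_m(\psi)-g(u)\log(8u^{18})\ge I_m(\psi)-Cu^{-4}.
\]
Altogether, $(\log2)\sum_j\kappa(v_j)\ge(1-Cu^{-2})I_m(\psi)-Cu^{-4}$. The function $s\mapsto1-e^{-s}$ is increasing, concave, and $1$-Lipschitz on $[0,\infty)$, and vanishes at zero. So \eqref{eq:p} implies
\[
 p\ge(1-Cu^{-2})\left(1-e^{-I_m(\psi)}\right)-Cu^{-4}.
\]
Substituting this into \eqref{eq:split} proves the lower bound.
\end{proof}

\end{document}
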